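\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\eL}{\varepsilon_{\rm L}}
\newcommand{\eJ}{\varepsilon_{\rm J}}
\DeclareMathOperator{\Id}{I}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{A short proof of optimal order stability for the mean width and the
$\ell$-norm of origin symmetric convex bodies
\footnote{{\em AMS 2020 subject classification.} Primary 52A40; Secondary 52A38, 26D15.
\newline
{\em Key words and phrases.} Stability, mean width, $\ell$-norm, John decomposition,
isotropic measure, mass transportation, Hermite polynomials.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

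\begin{document}

\maketitle

\begin{abstract}
The cube and the regular crosspolytope are extremal for the mean width and the
$\ell$-norm among origin symmetric convex bodies in John and L\"owner position,
respectively. B\"or\"oczky, Fodor and Hug established stability versions of these
inequalities. We give a short proof of their theorems, in which both deficits are compared
with one quartic expression in the contact points. The proof also lowers their exponent
$4n$ to the optimal value $n$, improves the dependence on the dimension, and gives linear
stability estimates for even isotropic measures.
\end{abstract}

\section{Introduction}

Many functionals on convex bodies have the Euclidean ball as an extremizer. Once an affine
position is fixed, the opposite extremal problem also makes sense, and for origin
symmetric bodies its solution is often a cube or a crosspolytope. Ball \cite{Bal91} and
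Barthe \cite{Bar98} proved this for the volume. The present paper concerns the stability of
the corresponding results for the mean width and the $\ell$-norm.

We work in $\R^n$, $n\ge2$, with scalar product $\langle\cdot\,,\cdot\rangle$, Euclidean
norm $\|\cdot\|$, standard basis $e_1,\ldots,e_n$ and volume $V$. The unit ball of the
$l_p$ norm $\|\cdot\|_p$ is $B^n_p$, and $S^{n-1}$ is the boundary of $B^n_2$. An origin
symmetric convex body $K$ is the unit ball of a norm $\|\cdot\|_K$, and the norm of its
polar $K^\circ$ is the support function $h_K(x)=\max_{z\in K}\langle x,z\rangle$. The John
ellipsoid of $K$ is its inscribed ellipsoid of largest volume, and the L\"owner ellipsoid is
its circumscribed ellipsoid of smallest volume. Polarity interchanges these two notions.

The mean width $W(K)$ is twice the average of $h_K$ over $S^{n-1}$. Let $X$ be a random
vector in $\R^n$ with the standard Gaussian distribution $\gamma_n$. The $\ell$-norm of
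$K$ is
\begin{equation}\label{ell-def}
\ell(K)=\E\|X\|_K=\int_0^\infty(1-\gamma_n(tK))\,\dint t,
\end{equation}
and integration in polar coordinates gives
\begin{equation}\label{mean-ell}
\ell(K^\circ)=\tfrac12\,\ell(B^n_2)\,W(K).
\end{equation}
The inequalities in question are due to Schechtman, Schmuckenschl\"ager \cite{ScS95} and
Barthe \cite{Bar98b}.

\begin{theo}[Barthe, Schechtman, Schmuckenschl\"ager]\label{classical}
Among origin symmetric convex bodies with L\"owner ellipsoid $B^n_2$, precisely the regular
crosspolytopes maximize $\ell$, and precisely they minimize $W$. Among those with John
ellipsoid $B^n_2$, precisely the cubes minimize $\ell$, and precisely they maximize $W$.
\end{theo}

Write $\delta_{\rm H}$ for the Hausdorff distance. For non-empty compact sets
$A,B\subset\R^n$, let
$$
\delta_{\rm HO}(A,B)=\min_{\Phi\in O(n)}\delta_{\rm H}(A,\Phi B),\qquad
\delta_{\rm volO}(A,B)=\min_{\Phi\in O(n)}V(A\,\triangle\,\Phi B).
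$$
We prove the following two statements, which together contain Theorem~\ref{classical}.

\begin{theo}\label{Lowner-stab}
There is an absolute constant $c>0$ such that, with $\gamma=e^{-cn}$, every origin
symmetric convex body $K\subset\R^n$ with L\"owner ellipsoid $B^n_2$ satisfies
\begin{align}
\label{L-ell}
\ell(K)&\le\left(1-\gamma\,\delta_{\rm HO}(K,B^n_1)\right)\ell(B^n_1),\\
\label{L-W}
W(K)&\ge\left(1+\gamma\,\delta_{\rm HO}(K,B^n_1)^n\right)W(B^n_1).
\end{align}
\end{theo}

\begin{theo}\label{John-stab}
There is an absolute constant $c>0$ such that, with $\gamma=e^{-cn}$, every origin
symmetric convex body $K\subset\R^n$ with John ellipsoid $B^n_2$ satisfies
\begin{align}
\label{J-ell}
\ell(K)&\ge\left(1+\gamma\,n^{-n/2}\,\delta_{\rm HO}(K,B^n_\infty)^n\right)\ell(B^n_\infty),\\
\label{J-W}
W(K)&\le\left(1-\gamma\,\delta_{\rm HO}(K,B^n_\infty)\right)W(B^n_\infty),\\
\label{J-vol}
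\ell(K)&\ge\left(1+\gamma\,\delta_{\rm volO}(K,B^n_\infty)\right)\ell(B^n_\infty).
\end{align}
\end{theo}

The main results of B\"or\"oczky, Fodor, Hug \cite[Theorems 1.2 and 1.3]{BFH25} are
\eqref{L-ell}--\eqref{J-W} with the coefficient $n^{-cn^2}$, and with the exponent $4n$ in
place of $n$. They follow from the statements above, because
$\delta_{\rm HO}(K,B^n_1)\le1$ in Theorem~\ref{Lowner-stab} and
$n^{-1/2}\delta_{\rm HO}(K,B^n_\infty)\le1$ in Theorem~\ref{John-stab}. The estimate
\eqref{J-vol} appears in \cite{BFH25} with exponent $4$ and coefficient $n^{-cn}$.

As observed in \cite{BFH25}, for small $\varepsilon>0$ the truncated cube
$K_\varepsilon=B^n_\infty\cap(1-\varepsilon)nB^n_1$ has $\delta_{\rm HO}$-distance of order
$\varepsilon$ from $B^n_\infty$, while its $\ell$-norm and mean width differ from those of
the cube by $O(\varepsilon^n)$ and $O(\varepsilon)$. This body and its polar show that all
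exponents in \eqref{L-ell}--\eqref{J-W} are optimal.\footnote{The introduction of the arXiv
version of \cite{BFH25} also mentions a variant of \eqref{L-W} with
$\delta_{\rm volO}(K,B^n_1)^4$. For $n\ge5$, that distance has to be taken between the polar
bodies, as in \eqref{J-vol}. Indeed, $V(K_\varepsilon^\circ)\ge V(B^n_1)/(1-\varepsilon)$,
whereas $W(K_\varepsilon^\circ)=W(B^n_1)+O(\varepsilon^n)$.}

There is a parallel result for measures. A Borel measure $\mu$ on $S^{n-1}$ is isotropic if
$\int u\otimes u\,\mu(\dint u)$ is the identity $\Id_n$, in which case its total mass is
$n$. A cross measure puts mass $\frac12$ at each vertex of a regular crosspolytope inscribed
in $B^n_2$. For an even isotropic $\mu$, let $Z_\infty(\mu)=\conv\supp\mu$ and
$Z^*_\infty(\mu)=Z_\infty(\mu)^\circ$. Li, Leng \cite{LiL12} showed that cross measures are
extremal for the mean width and the $\ell$-norm of these bodies. The Wasserstein distance
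$\delta_{\rm W}(\mu,\nu)$ of two isotropic measures is the maximum of
$\int f\,\dint\mu-\int f\,\dint\nu$ over all $f$ that are $1$-Lipschitz for the geodesic
metric, and $\delta_{\rm WO}(\mu,\nu)$ is its minimum over the orthogonal images of $\nu$.

\begin{theo}\label{measure-stab}
Let $\mu$ be an even isotropic measure and $\nu$ a cross measure on $S^{n-1}$, and let
$\delta=\delta_{\rm HO}(\supp\mu,\supp\nu)$. With $\gamma=e^{-cn}$ for an absolute constant
$c>0$, we have
$$
\frac{\ell(Z_\infty(\mu))}{\ell(Z_\infty(\nu))}
=\frac{W(Z^*_\infty(\mu))}{W(Z^*_\infty(\nu))}\le1-\gamma\delta,
\qquad
\frac{W(Z_\infty(\mu))}{W(Z_\infty(\nu))}
=\frac{\ell(Z^*_\infty(\mu))}{\ell(Z^*_\infty(\nu))}\ge1+\gamma\delta.
$$
In addition, $\delta\ge\delta_{\rm WO}(\mu,\nu)/(5n)$.
\end{theo}

This strengthens \cite[Theorem 1.5]{BFH25}, where the two error terms are
$n^{-cn^2}\delta$ and $n^{-cn}\delta^4$.

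The proofs rest on one number attached to John's decomposition
$\sum_ic_i\,u_i\otimes u_i=\Id_n$, namely
$$
D=n-\sum_{i,j}c_ic_j\langle u_i,u_j\rangle^4 .
$$
We show that each of the two deficits in Theorem~\ref{classical} is at least a multiple of
$D$. For the first deficit, in Section~\ref{secLowner}, we stretch the Gaussian vector along
a contact point. For the second, in Section~\ref{secJohn}, we keep a sum of squares that is
discarded in Barthe's proof \cite{Bar97,Bar98} of the Brascamp--Lieb inequality.
Section~\ref{secCross} shows that a body in L\"owner position contains a regular
crosspolytope of circumradius $1-O(D)$. Given this inclusion, two elementary estimates yield
Theorems~\ref{Lowner-stab} and~\ref{John-stab} in Section~\ref{secMain}, and
Theorem~\ref{measure-stab} in Section~\ref{secMeasure}. Apart from standard convexity and
linear algebra, we quote only John's theorem and the covariance formula for Hermite
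polynomials.

The argument of \cite{BFH25} also starts from Barthe's two proofs. It singles out a badly
placed contact point and constructs a small cone or ball on which something is gained. This
requires a stability version of the Ball--Barthe determinant inequality and bounds on the
second derivatives of the transport maps. Working with the average $D$ makes these steps
unnecessary, and the deficit is never assumed to be small. Closest to
Section~\ref{secCross} is the work of Paatur \cite{Paa26}, who proves linear stability for
isotropic measures that need not be even or centred. There the extremizer is an orthonormal
basis and the constant comes from compactness. The treatment of cluster centres in
Proposition~\ref{cross} is that of \cite[Lemma 3.2]{Paa26}. An angular defect of a frame also
plays a role in the study of sections of the cube in \cite{Ky26}. For the stability of the
Brascamp--Lieb inequality with respect to the functions rather than the directions, see
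\cite{BeC26,Amm26,AmF26}.

\section{The deficit when the L\"owner ellipsoid is a ball}
\label{secLowner}

From now on, $K\subset B^n_2$ is an origin symmetric convex body that contains unit vectors
$u_1,\ldots,u_k$, $k\le n^2$, satisfying
\begin{equation}\label{John}
\sum_{i=1}^kc_i\,u_i\otimes u_i=\Id_n\qquad\text{for some }c_1,\ldots,c_k>0.
\end{equation}
By John's theorem \cite{Joh48} (see also \cite{Bal92}), such vectors exist, even with
$k\le n(n+1)/2$, whenever $B^n_2$ is the L\"owner ellipsoid of $K$, that is, the John
ellipsoid of $K^\circ$. The two deficits are
$$
\eL=\ell(B^n_1)-\ell(K)\qquad\text{and}\qquad\eJ=\ell(K^\circ)-\ell(B^n_\infty).
$$

By \eqref{John}, we have $\sum_ic_i=n$, and every $x\in\R^n$ satisfies
$x=\sum_ic_i\langle x,u_i\rangle u_i$ and $\|x\|^2=\sum_ic_i\langle x,u_i\rangle^2$. Hence
\begin{equation}\label{norm-bound}
\|x\|_K\le\sum_{i=1}^kc_i|\langle x,u_i\rangle|\le\sqrt n\,\|x\|,
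\end{equation}
and in particular $K^\circ\subset\sqrt n\,B^n_2$. With $\varrho_{ij}=\langle u_i,u_j\rangle$,
we have $\sum_jc_j\varrho_{ij}^2=1$ for each $i$, and so
$$
D=\sum_{i,j=1}^kc_ic_j\,\varrho_{ij}^2(1-\varrho_{ij}^2)\ge0.
$$

Barthe \cite{Bar98b} proves $\eL\ge0$ by evaluating the first inequality in
\eqref{norm-bound} at $X$. We evaluate it also at a stretched copy of $X$.

\begin{prop}\label{L-deficit}
We have $D\le6n\,2^n\,\eL$.
\end{prop}

\begin{proof}
Let $\beta=\E|\langle X,e_1\rangle|=\sqrt{2/\pi}$, so that $\ell(B^n_1)=n\beta$. The function
$$
F(x)=\sum_{j=1}^kc_j|\langle x,u_j\rangle|-\|x\|_K
$$
is non-negative and homogeneous of degree one, and $\E F(X)=\eL$. In particular,
$\ell(K)\le n\beta$.

Fix $i$, and let $Tx=x+\langle x,u_i\rangle u_i$. The symmetric map $\frac12T$ has eigenvalues
$1,\frac12,\ldots,\frac12$, so the density of $\frac12TX$ is at most $2^{n-1}$ times that of
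$X$. Thus $\E F(TX)\le2^n\eL$. On the other hand,
$$
\E|\langle TX,u_j\rangle|=\beta\|Tu_j\|=\beta\sqrt{1+3\varrho_{ij}^2},
$$
and the triangle inequality and $u_i\in K$ give
$$
\E\|TX\|_K\le\ell(K)+\beta\le(n+1)\beta=\beta\sum_{j=1}^kc_j(1+\varrho_{ij}^2).
$$
Since $(1+3\varrho^2)-(1+\varrho^2)^2=\varrho^2(1-\varrho^2)$, it follows that
$$
2^n\eL\ge\beta\sum_{j=1}^kc_j\left(\sqrt{1+3\varrho_{ij}^2}-(1+\varrho_{ij}^2)\right)
\ge\frac\beta4\sum_{j=1}^kc_j\,\varrho_{ij}^2(1-\varrho_{ij}^2).
$$
Now multiply by $c_i$, sum over $i$, and use $4/\beta<6$.
\end{proof}

\section{The deficit when the John ellipsoid is a ball and Barthe's transport argument}
\label{secJohn}

We use two well-known consequences of \eqref{John} (see Ball \cite{Bal89} and Barthe
\cite{Bar98}). First, if $\theta_1,\ldots,\theta_k\in\R$ and $v=\sum_ic_i\theta_iu_i$, then
expanding the squares gives
\begin{equation}\label{Pythagoras}
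\sum_{i=1}^kc_i(\theta_i-\langle w,u_i\rangle)^2
=\sum_{i=1}^kc_i\theta_i^2-\|v\|^2+\|w-v\|^2\qquad\text{for }w\in\R^n.
\end{equation}
The second is the Ball--Barthe inequality. If $t_1,\ldots,t_k>0$ and $w_1,\ldots,w_n$ are
orthonormal eigenvectors of $M=\sum_ic_it_i\,u_i\otimes u_i$, then the inequality between the
weighted arithmetic and geometric means gives
\begin{equation}\label{BallBarthe}
\det M=\prod_{j=1}^n\sum_{i=1}^kc_i\langle u_i,w_j\rangle^2\,t_i
\ge\prod_{j=1}^n\prod_{i=1}^kt_i^{c_i\langle u_i,w_j\rangle^2}=\prod_{i=1}^kt_i^{c_i}.
\end{equation}

Let $g$ be a standard normal variable. For a bounded, continuous and odd function
$\psi:\R\to\R$ and $y\in\R^n$, we set
$$
N_\psi(y)=\min_{x\in\R^n}\sum_{i=1}^kc_i\big(\psi(\langle y,u_i\rangle)-\langle x,u_i\rangle\big)^2,
\qquad
\alpha(\psi)=\min_{\lambda\in\R}\E(\psi(g)-\lambda g)^2 .
$$

\begin{lemma}\label{Hermite}
We have $\E N_\psi(X)\ge\alpha(\psi)\,D$.
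\end{lemma}

\begin{proof}
The normalized Hermite polynomials $H_m$ form an orthonormal basis of $L^2(\gamma_1)$ with
$H_1(s)=s$. For unit vectors $u,v$, the expectation of
$H_m(\langle X,u\rangle)H_l(\langle X,v\rangle)$ is $\langle u,v\rangle^m$ if $m=l$, and zero
otherwise (see \cite[Section 11.2]{ODo14}). Write $\psi=\sum_{m\text{ odd}}a_mH_m$. By
\eqref{Pythagoras} and $n=\sum_{i,j}c_ic_j\varrho_{ij}^2$,
\begin{align*}
\E N_\psi(X)&=n\,\E\psi(g)^2-\E\Big\|\sum_{i=1}^kc_i\psi(\langle X,u_i\rangle)u_i\Big\|^2\\
&=\sum_{m\text{ odd}}a_m^2\sum_{i,j=1}^kc_ic_j\big(\varrho_{ij}^2-\varrho_{ij}^{m+1}\big)
\ge D\sum_{m\ge3}a_m^2=\alpha(\psi)\,D.\qedhere
\end{align*}
\end{proof}

As in \cite{ScS95,BFH25}, we compare $\gamma_n(tK^\circ)$ with $\gamma_n(tB^n_\infty)$ by means
of truncated Gaussian densities. Without the term $N_\psi$, the derivation of
\eqref{BL-remainder} below is Barthe's argument \cite{Bar97,Bar98}.

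\begin{prop}\label{J-deficit}
There is an absolute constant $\alpha_0>0$ such that $\alpha_0D\le5n\,2^n\,\eJ$.
\end{prop}

\begin{proof}
Fix $t>0$, let $\Gamma=\gamma_1([-t,t])<1$, and define the odd increasing diffeomorphism
$\varphi:(-t,t)\to\R$ by
$$
\int_0^{\varphi(s)}e^{-r^2/2}\,\dint r=\frac1\Gamma\int_0^se^{-r^2/2}\,\dint r.
$$
Then $|\varphi(s)|\ge|s|$ and
\begin{equation}\label{transport}
\Gamma^{-1}e^{-s^2/2}=\varphi'(s)\,e^{-\varphi(s)^2/2},
\end{equation}
whence $\varphi'\ge1$. So the inverse $\psi=\psi_t$ of $\varphi$ is odd, $1$-Lipschitz and
bounded by $t$.

The open convex set $U=\{x:|\langle x,u_i\rangle|<t\text{ for all }i\}$ contains the interior
of $tK^\circ$. For $x\in U$, put
$$
\theta_i=\varphi(\langle x,u_i\rangle)\qquad\text{and}\qquad
y=\Theta(x)=\sum_{i=1}^kc_i\theta_iu_i .
$$
The differential $d\Theta(x)=\sum_ic_i\varphi'(\langle x,u_i\rangle)\,u_i\otimes u_i$ is
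positive definite, so $\Theta$ is injective on $U$. As $\psi$ is $1$-Lipschitz and
$\psi(\theta_i)=\langle x,u_i\rangle$, identity \eqref{Pythagoras} with $w=v=y$ yields
$$
\sum_{i=1}^kc_i\theta_i^2-\|y\|^2=\sum_{i=1}^kc_i(\theta_i-\langle y,u_i\rangle)^2
\ge\sum_{i=1}^kc_i\big(\langle x,u_i\rangle-\psi(\langle y,u_i\rangle)\big)^2\ge N_\psi(y).
$$
Together with \eqref{transport} and \eqref{BallBarthe}, this gives
$$
\Gamma^{-n}e^{-\|x\|^2/2}
=\prod_{i=1}^k\left(\varphi'(\langle x,u_i\rangle)\,e^{-\theta_i^2/2}\right)^{c_i}
\le e^{-N_\psi(y)/2}\,e^{-\|y\|^2/2}\,\det d\Theta(x).
$$
We integrate over $U$ and change variables. Since $\Gamma^n=\gamma_n(tB^n_\infty)$, we obtain
\begin{equation}\label{BL-remainder}
\gamma_n(tK^\circ)\le\gamma_n(tB^n_\infty)\;\E\,e^{-N_\psi(X)/2}\le\gamma_n(tB^n_\infty).
\end{equation}

If $t\in[1,2]$, then $\Gamma>\frac12$ and $N_\psi\le nt^2\le4n$, so that
$1-e^{-N_\psi/2}\ge N_\psi/(2+N_\psi)\ge N_\psi/(5n)$. Therefore \eqref{ell-def},
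\eqref{BL-remainder} and Lemma~\ref{Hermite} imply
$$
\eJ=\int_0^\infty\big(\gamma_n(tB^n_\infty)-\gamma_n(tK^\circ)\big)\,\dint t
\ge\frac{D}{5n\,2^n}\int_1^2\alpha(\psi_t)\,\dint t .
$$
Let $\alpha_0$ be the last integral. It depends neither on $K$ nor on $n$. It is positive
because $\psi_t$ is bounded and non-zero, and hence not linear.
\end{proof}

\section{A large regular crosspolytope in $K$}
\label{secCross}

We group the contact points around a basis of large determinant, as in \cite{BoH17,BFH25}.
The centres of mass of the groups are then orthonormal up to an error that is quadratic in the
spread of the groups ({\it cf.} \cite[Lemma 3.2]{Paa26}).

\begin{prop}\label{cross}
There exists $\Phi\in O(n)$ such that $\Phi B^n_1\subset(1+2n^5D)K$.
\end{prop}

\begin{proof}
Number the vectors $v_j=\sqrt{c_j}\,u_j$ so that $|\det[v_1,\ldots,v_n]|$ is maximal. By
Cramer's rule, every $v_j$ is a linear combination of $v_1,\ldots,v_n$ with coefficients in
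$[-1,1]$. Thus each unit vector $u$ satisfies
$$
1=\sum_{j=1}^k\langle u,v_j\rangle^2\le kn^2\max_{i\le n}\langle u,v_i\rangle^2
\le n^4\max_{i\le n}c_i\langle u,u_i\rangle^2 .
$$
We can therefore partition $\{1,\ldots,k\}$ into sets $J_1,\ldots,J_n$ such that $i\in J_i$ and
$n^4c_i\varrho_{ij}^2\ge1$ for $j\in J_i\setminus\{i\}$. Replacing some $u_j$, $j>n$, by
$-u_j$, we may assume that $\varrho_{ij}\ge0$ for $j\in J_i$. Then
\begin{equation}\label{spread}
\|u_j-u_i\|^2=2(1-\varrho_{ij})\le2n^4c_i\,\varrho_{ij}^2(1-\varrho_{ij}^2)
\qquad\text{for }j\in J_i.
\end{equation}

Let $m_i=\sum_{j\in J_i}c_j$ and $p_i=m_i^{-1}\sum_{j\in J_i}c_ju_j\in K$, and let $A$ be the
$n\times n$ matrix with columns $\sqrt{m_i}\,p_i$. By \eqref{John},
$$
R:=\Id_n-AA^\top=\sum_{i=1}^n\sum_{j\in J_i}c_j\,(u_j-p_i)\otimes(u_j-p_i),
$$
so the eigenvalues of $R$ lie in $[0,1]$. The centre of mass minimizes the weighted sum of
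squared distances, and hence \eqref{spread} gives
\begin{equation}\label{trace}
r:=\tr R=\sum_{i=1}^nm_i(1-\|p_i\|^2)\le\sum_{i=1}^n\sum_{j\in J_i}c_j\|u_j-u_i\|^2\le2n^4D.
\end{equation}
As $\|p_i\|\le1$ and $m_i\|p_i\|^2=\|Ae_i\|^2\le1$ for all $i$, this formula for $r$ also shows
that $m_i\le1+r$.

Take a polar decomposition $A=(\Id_n-R)^{1/2}\Phi$ with $\Phi\in O(n)$. Since
$0\le1-\sqrt{1-\lambda}\le\lambda$ for $\lambda\in[0,1]$, we have
$\|\Phi e_i-\sqrt{m_i}\,p_i\|\le r$. By \eqref{norm-bound} and \eqref{trace},
$$
\|\Phi e_i\|_K\le\sqrt{m_i}+\sqrt n\,r\le1+\left(\tfrac12+\sqrt n\right)r\le1+2n^5D
$$
for $i=1,\ldots,n$, which is the asserted inclusion.
\end{proof}

\section{Proof of Theorem~\ref{Lowner-stab} and Theorem~\ref{John-stab}}
\label{secMain}

We write $a\lesssim b$ if $a\le e^{cn}b$ for an absolute constant $c$. Let $\eta=2n^5D$. By
Propositions~\ref{L-deficit}, \ref{J-deficit} and~\ref{cross}, we may assume, after an
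orthogonal transformation of $K$, that
\begin{equation}\label{inner}
B^n_1\subset(1+\eta)K,\qquad\text{where }0\le\eta\lesssim\min\{\eL,\eJ\}.
\end{equation}
Thus $\|x\|_K\le(1+\eta)\|x\|_1$ and $h_K(x)\ge(1-\eta)\|x\|_\infty$ for all $x$. As
$\ell(B^n_\infty)\le\ell(B^n_1)\le n$, it follows that
\begin{align}
\label{mean-L}
\E\,\big|(1+\eta)\|X\|_1-\|X\|_K\big|&\le\eL+n\eta\lesssim\eL,\\
\label{mean-J}
\E\,\big|h_K(X)-\|X\|_\infty\big|&\le\eJ+2n\eta\lesssim\eJ.
\end{align}
These two estimates limit how far $K$ can reach beyond $B^n_1$.

\begin{lemma}\label{outer}
Let $z\in K$ satisfy $\tau:=\|z\|_1-1>0$, and let $\sigma=\|z\|_1-\|z\|_\infty$. Then
$$
\tau\lesssim\eL\qquad\text{and}\qquad\tau\,(\tau/\sigma)^{n-1}\lesssim\eJ.
$$
\end{lemma}

\begin{proof}
By the symmetries of $B^n_1$, we may assume that $1\ge z_1\ge\ldots\ge z_n\ge0$. If
$x\in[1,\infty)^n$, then $\|x-z\|_1=\|x\|_1-1-\tau$, and so
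$$
\|x\|_K\le(1+\eta)\|x-z\|_1+\|z\|_K\le(1+\eta)\|x\|_1-\tau .
$$
Since $\gamma_n([1,\infty)^n)\ge7^{-n}$, the first claim follows from \eqref{mean-L}.

Next, $\sigma=z_2+\cdots+z_n\ge\tau$. Hence the set
$$
Q=\{x\in\R^n:\ 2\le x_1\le3,\ \ x_1-\tau/\sigma\le x_i\le x_1\text{ for }i\ge2\}
$$
lies in $[1,3]^n$, and so $(\tau/\sigma)^{n-1}=V(Q)\lesssim\gamma_n(Q)$. For $x\in Q$, we have
$$
h_K(x)\ge\langle x,z\rangle\ge(1+\tau)x_1-\tau\ge\|x\|_\infty+\tau,
$$
and the second claim follows from \eqref{mean-J}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Lowner-stab} and~\ref{John-stab}]
We prove Theorem~\ref{Lowner-stab} for $K$ and Theorem~\ref{John-stab} for $K^\circ$. By
\eqref{mean-ell},
\begin{equation}\label{ratios}
\frac{\ell(K)}{\ell(B^n_1)}=\frac{W(K^\circ)}{W(B^n_\infty)}\le1-\frac{\eL}n,\qquad
\frac{W(K)}{W(B^n_1)}=\frac{\ell(K^\circ)}{\ell(B^n_\infty)}\ge1+\frac{\eJ}n .
\end{equation}
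Let $\tau=\max_{z\in K}\|z\|_1-1\ge0$ and
$\delta=\max\{\frac\eta{1+\eta},\frac\tau{1+\tau}\}$. From \eqref{inner} and
Lemma~\ref{outer}, in which $\sigma\le1+\tau$, we get
$$
\delta\lesssim\eL\qquad\text{and}\qquad\delta^n\lesssim\eJ.
$$
Each of the bodies $K,B^n_1\subset B^n_2$ contains $1-\delta$ times the other. By polarity, the
same holds for $K^\circ,B^n_\infty\subset\sqrt n\,B^n_2$. Hence
$$
\delta_{\rm H}(K,B^n_1)\le\delta\qquad\text{and}\qquad
\delta_{\rm H}(K^\circ,B^n_\infty)\le\sqrt n\,\delta,
$$
and \eqref{ratios} gives \eqref{L-ell}--\eqref{J-W}.

Finally, $S=K^\circ\triangle B^n_\infty$ lies in $\sqrt n\,B^n_2$, and $x\in tS$ only if $t$ is
between $h_K(x)$ and $\|x\|_\infty$. Therefore
$$
(2\pi)^{-n/2}e^{-2n}\,V(S)\le\int_1^2\gamma_n(tS)\,\dint t
\le\E\,\big|h_K(X)-\|X\|_\infty\big|\lesssim\eJ,
$$
which proves \eqref{J-vol}.
\end{proof}

\section{Proof of Theorem~\ref{measure-stab}}
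\label{secMeasure}

The matrix $\frac1n\Id_n$ lies in the convex hull of the compact set
$\{u\otimes u:u\in\supp\mu\}$ of symmetric matrices of trace one. By Carath\'eodory's theorem,
\eqref{John} holds with at most $n(n+1)/2$ points of $\supp\mu$. So the preceding sections
apply to $K=Z_\infty(\mu)$. We may assume \eqref{inner} and
$\supp\nu=\{\pm e_1,\ldots,\pm e_n\}$.

The maximum $1+\tau$ of $\|\cdot\|_1$ on $K$ is attained at some $z\in\supp\mu$. Every
$u\in\supp\mu$ satisfies $1=\|u\|^2\le\|u\|_1\|u\|_\infty$, and hence
\begin{equation}\label{unit}
1-\|u\|_\infty\le\tau\qquad\text{and}\qquad\|u\|_1-\|u\|_\infty\le2\tau.
\end{equation}
In particular, $\sigma\le2\tau$ in Lemma~\ref{outer}, so that $\tau\lesssim\min\{\eL,\eJ\}$.

Adding the inequalities in \eqref{unit}, we see that every $u\in\supp\mu$ is within distance
$3\tau$ of $\supp\nu$, even in the $l_1$ norm. Conversely, let $e\in\supp\nu$. As $\mu$ is even
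of mass $n$ and $\int\langle u,e\rangle^2\,\mu(\dint u)=1$, some $u\in\supp\mu$ has
$\langle u,e\rangle\ge n^{-1/2}$. Its distance from every other point of $\supp\nu$ is at least
$n^{-1/2}$. So if $3\tau<n^{-1/2}$, then $\|u-e\|\le3\tau$, and thus $\delta\le3\tau$.
Otherwise $\delta\le2\le6\sqrt n\,\tau$. In both cases $\delta\lesssim\min\{\eL,\eJ\}$, and
\eqref{ratios} gives the two stability estimates.

It remains to bound the Wasserstein distance ({\it cf.} \cite[Corollary 6.2]{BFH19}). For this,
we apply an orthogonal transformation to $\mu$ so that
$\delta_{\rm H}(\supp\mu,\supp\nu)=\delta$. Let $q(u)\in\{\pm e_i\}$ be a point of $\supp\nu$
nearest to $u$, with the smallest $i$ in case of a tie. The map $q$ is odd, so the image of
$\mu$ under $q$ has equal masses $m_i/2$ at $e_i$ and $-e_i$. By isotropy and the
Cauchy--Schwarz inequality,
$$
\sum_{i=1}^n|m_i-1|
\le\int\sum_{i=1}^n\big|\langle q(u),e_i\rangle^2-\langle u,e_i\rangle^2\big|\,\mu(\dint u)
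\le\int2\|q(u)-u\|\,\mu(\dint u)\le2n\delta.
$$
Let $f$ be $1$-Lipschitz for the geodesic metric. Adding a constant, we may assume that
$|f|\le\pi/2$. Since the geodesic distance is at most $\pi/2$ times the Euclidean one,
$$
\int f\,\dint\mu-\int f\,\dint\nu
\le\int|f-f\circ q|\,\dint\mu+\frac\pi2\sum_{i=1}^n|m_i-1|
\le\frac{3\pi}2\,n\delta\le5n\delta.
$$
Hence $\delta_{\rm WO}(\mu,\nu)\le5n\delta$. \qed

\end{document}
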